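# Uniform-in-time Sobolev bounds for the Thirring model at arbitrary charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candy proved that the Thirring model is globally well-posed in $H^s(\mathbb R)$ for $s\ge0$. We prove that every such solution is bounded in $H^s$ uniformly in time, with a constant polynomial in the charge. At the critical regularity we prove that the charge neither concentrates nor escapes to high frequencies, even as $t\to\pm\infty$. The results hold on the line and on the circle, with no smallness, decay or spectral assumption. The case $s=1$ answers a question of Pelinovsky and Shimabukuro.

## 1. Introduction

The Thirring model for $U=(u,v)$ is
$$(\partial_t+\partial_x)u=-imv-2i\lambda|v|^2u,\qquad (\partial_t-\partial_x)v=-imu-2i\lambda|u|^2v,\qquad U(0)=U_0, \tag{1}$$
with $m,\lambda\in\mathbb R$. We take $x\in\mathbb X$, where $\mathbb X=\mathbb R/\Lambda\mathbb Z$ or $\mathbb X=\mathbb R$. In the second case we put $\Lambda=\infty$. The charge is $Q=\|U_0\|_2^2$.

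### Known results

Extending work of Delgado [2] and Selberg–Tesfahun [3], Candy proved the following.

**Theorem (Candy [1]).** *For $s\ge0$ and $U_0\in H^s(\mathbb R)$, (1) has a global solution in $C(\mathbb R;H^s)$. It conserves charge, depends continuously on the data, and is unique in a subspace of $C(\mathbb R;L^2_{loc})$.*

Below $L^2$, Selberg and Tesfahun [4] proved ill-posedness in $L^p$ for $p<2$ and, when $m=0$, in $H^s$ for $s<0$.

For $m\neq0$ and $s>0$, the bounds given by the existence proofs grow with time. The best time-uniform bound I know of for general Sobolev data is due to Pelinovsky and Shimabukuro [5, Theorem 2]: the $H^1(\mathbb R)$ norm stays bounded **if the charge is small**. They state the large-charge case as an open problem. Other long-time results concern data near a soliton [5, 6], or data in weighted spaces that are small or satisfy spectral assumptions [7, 8].

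### New results

**Theorem 1.** *For every real $s>0$ there is $C_s$ such that, for all $m,\lambda\in\mathbb R$, $\Lambda\in(0,\infty]$ and $U_0\in H^s(\mathbb X)$,*
$$\sup_{t\in\mathbb R}\|U(t)\|_{\dot H^s}\le C_s(1+|\lambda|Q)^{C_s}\Big(\|U_0\|_{\dot H^s}+(|m|+\Lambda^{-1})^s\|U_0\|_2\Big).$$

In particular, every solution with data in $H^s$, $s>1/2$, is bounded on all of space-time.

Let $P_{>R}$ be the Fourier projection to $|\xi|>R$, and put
$$\omega_U(\ell)=\sup_x\int_x^{x+\ell}|U|^2 .$$
A bounded subset of $L^2$ is *equicontinuous* if $\|P_{>R}U\|_2\to0$ uniformly on it as $R\to\infty$.

**Theorem 2.** *(a) If $\mathcal S\subset L^2(\mathbb X)$ is bounded and equicontinuous, then so is $\{U(t):U_0\in\mathcal S,\ t\in\mathbb R\}$. In particular, every $L^2$ orbit on the circle is precompact.*

*(b) On the line there is an absolute constant $C$ such that, for $U_0\in L^2$ and $K,R>0$ with $K\ge|m|$,*
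$$\sup_{t\in\mathbb R}\Big(\omega_{U(t)}(1/R)+\|P_{>R}U(t)\|_2^2\Big)\le C(1+|\lambda|Q)^2\Big(\|P_{>K}U_0\|_2^2+Q\,(K/R)^{1/8}\Big).$$

As an elementary complement, we remove the auxiliary space from Candy's uniqueness statement. Call $U\in C([0,T];L^2_{loc}(\mathbb R))$ a *weak solution* if the cubic terms lie in $L^1_{loc}([0,T]\times\mathbb R)$ and (1) holds in distributions.

**Theorem 3.** *Two weak solutions whose data agree on a compact interval $I$ agree wherever $x-t\in I$ and $x+t\in I$.*

### Method and credit

We use the Lax pair of Kuznetsov and Mikhailov [9]. Several ideas come from the derivative NLS equation, where large-data bounds were proved by Bahouri–Perelman [10, 11] and large-data equicontinuity on the line by Harrop-Griffiths–Killip–Vişan [12]. From [10, 12] we take the positive trace formula for the charge, the role of the argument of the transmission coefficient, and the need to locate its zeros. Extracting Sobolev norms from this coefficient follows [15, 16]. The passage from equicontinuity to Sobolev bounds, and the induction on $s$, are modelled on [13, 14].

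The proofs in [10–12] argue by contradiction, using profile decompositions or Bäcklund transformations. Our main new tool is a direct inequality (Proposition 7): restricting the potential to an interval increases a certain positive conserved quantity by at most a factor of 4. It rests on the classical near-additivity of the rotation angle on $SU(1,1)$. Apart from Candy's theorem and standard analysis, everything we use is proved below.

**Conventions.** We write $\hat f(\xi)=(2\pi)^{-1/2}\int_{\mathbb X}e^{-ix\xi}f$. On the circle, $d\xi$ is $2\pi/\Lambda$ times counting measure on $(2\pi/\Lambda)\mathbb Z$. Constants in the estimates of §§4–6 are absolute. In §7 they may depend on $s$.

## 2. Uniqueness and reductions

**Proof of Theorem 3.** The right sides of (1) are locally integrable. So $u$ has a representative that is absolutely continuous along almost every line $x-t=y$, and similarly for $v$ along $x+t=y$. As in [2], the cubic term drops out of the derivative of $|u|^2$ along such a line. Hence
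$$|u(t,y+t)|\le|u_0(y)|+|m|\int_0^T|v(t',y+t')|\,dt',$$
and the right side lies in $L^2_{loc}(dy)$. The same reasoning applies to $v$.

Given two solutions $U,\tilde U$, there are therefore $f,g\in L^2(I)$ with $f,g\ge1+|m|$ and
$$|u|+|\tilde u|\le f(x-t),\qquad |v|+|\tilde v|\le g(x+t)$$
on the region in question. In the equation for $u-\tilde u$, the term $-2i\lambda|v|^2(u-\tilde u)$ does not affect the modulus. Thus
$$(\partial_t+\partial_x)|u-\tilde u|\le(1+2|\lambda|)f(x-t)g(x+t)|v-\tilde v|,$$
and symmetrically for $v-\tilde v$.

Let $d(t)\le1$ be the essential supremum of $\max(|u-\tilde u|/f,\,|v-\tilde v|/g)$ over the region up to time $t$. If $t_0=0$ or $d(t_0)=0$, integration along characteristics gives
$$d(t_0+\tau)\le(1+2|\lambda|)\,d(t_0+\tau)\sup_{I'\subset I,\ |I'|\le2\tau}\int_{I'}(f^2+g^2).$$
For a small $\tau$ independent of $t_0$ this forces $d(t_0+\tau)=0$. Iterating proves the theorem. ∎

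Candy's solutions are weak solutions, by the estimate of the cubic term in [1, §3]. Cut off periodic data outside large intervals and patch the resulting solutions using Theorem 3. This transfers his theorem to the circle. Theorem 3 also shows that compact support is preserved.

By continuous dependence and Fatou's lemma, it suffices to prove our estimates for *smooth solutions*. By this we mean solutions with data in $C_c^\infty(\mathbb X)$.

If $\lambda=0$, then $|\hat U(t,\xi)|$ is constant in $t$, and Theorems 1 and 2 follow from this and Bernstein's inequality. Otherwise we multiply $U$ by $|\lambda|^{1/2}$ and conjugate if necessary. So **we assume $\lambda=1$**. We use two symmetries:

- The reflection $U^\sharp(x)=(v(-x),u(-x))$ maps solutions to solutions.
- The scaling $U\mapsto\ell^{1/2}U(\ell t,\ell x)$ preserves $Q$ and replaces $(m,\Lambda)$ by $(\ell m,\Lambda/\ell)$.

## 3. The spectral measure

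Put $\mu=m/2$, $z=\zeta^2\ne0$, $\sigma_3=\operatorname{diag}(1,-1)$ and $[f]=\begin{pmatrix}0&f\\ \bar f&0\end{pmatrix}$. Define
$$L_+=-\tfrac i2(z+|v|^2)\sigma_3+\zeta[v],\qquad L_-=-\tfrac i2(\mu^2/z+|u|^2)\sigma_3-\tfrac\mu\zeta[u],$$
and set $L=L_+-L_-$ and $M=L_++L_-$. Smooth solutions satisfy
$$\partial_tL-\partial_xM+LM-ML=0. \tag{2}$$
Indeed, the $(1,2)$ entry of the left side is
$$\zeta\big(v_t-v_x+imu+2i|u|^2v\big)+\tfrac\mu\zeta\big(u_t+u_x+imv+2i|v|^2u\big),$$
and the $(2,1)$ entry is the same with the brackets conjugated. The diagonal entries vanish because $(\partial_t+\partial_x)|u|^2=-(\partial_t-\partial_x)|v|^2=2m\operatorname{Im}(v\bar u)$.

Explicitly,
$$L=\begin{pmatrix}-\frac i2(k+W)&\zeta p\\ \zeta\tilde p&\frac i2(k+W)\end{pmatrix},$$
where
$$k=z-\frac{\mu^2}z,\qquad W=|v|^2-|u|^2,\qquad p=v+\frac{\mu u}z,\qquad\tilde p=\bar v+\frac{\mu\bar u}z.$$
Note that $\operatorname{Im}k\ge\operatorname{Im}z$ when $\operatorname{Im}z\ge0$.

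Let $\mathcal P$ be the class of functions $\mathbb R\to\mathbb C^2$ that are smooth on some compact interval and zero outside it. Jumps at the endpoints are allowed. For $U\in\mathcal P$ with charge $Q=\|U\|_2^2$, let $\Phi$ solve $\Phi'=L\Phi$ with $\Phi=e^{-ikx\sigma_3/2}$ to the left of the support. To the right of the support, $\Phi=e^{-ikx\sigma_3/2}T$ with $\det T=1$. Define
$$a(z)=e^{-iQ/2}T_{11}.$$
Replacing $\zeta$ by $-\zeta$ conjugates $L$ by $\sigma_3$, so $a$ is a holomorphic function of $z\in\mathbb C\setminus\{0\}$. From the form of $L$,
$$T\in SU(1,1)\ \text{ and }\ |a|\ge1\quad(z>0),\qquad T\in SU(2)\ \text{ and }\ |a|\le1\quad(z<0). \tag{3}$$

For a smooth solution on the line, (2) gives $\partial_tT=M_0T-TM_0$ with $M_0=-\frac i2(z+\mu^2/z)\sigma_3$. So $T_{11}$ and $T_{22}$ are conserved. On the circle, (2) shows that the monodromy matrix of $\Psi'=L\Psi$ evolves by conjugation. So its trace and eigenvalues are conserved.

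**Lemma 4.** *Let $U\in\mathcal P$. Put $Q_*=Q$ if $m\ne0$, and $Q_*=\|v\|_2^2$ if $m=0$. In $\operatorname{Im}z\ge0$,*
$$a(z)=1+O(|z|^{-1/2})\quad(z\to\infty),\qquad a(z)=e^{-iQ_*}+O(|z|^{1/2})\quad(z\to0).$$
*For fixed $m$ and a fixed supporting interval $I$, the errors are uniform on bounded subsets of $C^1(I)$.*

*Proof.* Let $\Psi$ be the first column of $\Phi$. For large $z$, substitute $\Psi=e^{-ikx/2}(1-i\zeta^{-1}\sigma_3[v])\chi$ on $I$. The off-diagonal terms of order $\zeta$ cancel, leaving
$$\chi'=\Big(\operatorname{diag}\big(\tfrac i2|U|^2,\ ik-\tfrac i2|U|^2\big)+O(|\zeta|^{-1})\Big)\chi .$$
At the left endpoint, $\chi=(1,0)^{\mathsf T}+O(|\zeta|^{-1})$. The diagonal part has a contractive forward propagator because $\operatorname{Im}k\ge0$. Duhamel's formula and Gronwall's inequality give $T_{11}=e^{iQ/2}+O(|\zeta|^{-1})$.

For small $z$ and $m\neq0$, substitute $\Psi=e^{-ikx/2}(1+i\zeta\mu^{-1}\sigma_3[u])\chi$. This gives the same system with $|U|^2$ replaced by $-|U|^2$ and with error $O(|\zeta|)$. So $T_{11}=e^{-iQ/2}+O(|\zeta|)$. If $m=0$, then $a$ is entire and $T_{11}(0)=\exp(-\frac i2\int W)$. ∎

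By (3) and Lemma 4 there is a unique continuous function $\theta$ on $[0,\infty]$ with
$$a(\xi)=|a(\xi)|e^{-i\theta(\xi)},\qquad\theta(\infty)=0.$$
Along the family $\tau U$, $0\le\tau\le1$, the number $\theta(0)-\tau^2Q_*$ is continuous, lies in $2\pi\mathbb Z$, and vanishes at $\tau=0$. Hence $\theta(0)=Q_*$.

By Lemma 4, $a$ has finitely many zeros in the closed upper half-plane. List those in the open half-plane, with multiplicity, as $z_j=|z_j|e^{i\alpha_j}$, $j\ge1$. Write
$$a=e^{b}\prod_jB_j,\qquad B_j(z)=\frac{z-z_j}{z-\bar z_j},\qquad b(\infty)=0.$$
The function $b$ is holomorphic in the upper half-plane and is $O(|z|^{-1/2})$ at infinity. It is continuous up to $\mathbb R$, apart from finitely many logarithmic singularities on the negative axis. On $\mathbb R$ we have $\operatorname{Re}b=\log|a|$.

Define the *spectral measure* $\nu=\nu_0+\sum_{j\ge1}\nu_j$ on $\mathbb C\setminus\{0\}$ as follows.

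- The measure $\nu_0$ lives on $\mathbb R$, with $d\nu_0=\dfrac{\log|a(\eta)|}{\pi\eta}\,d\eta$. It is nonnegative by (3) and finite by Lemma 4.
- The measure $\nu_j$ is $d\alpha$ on the arc $\{|z_j|e^{i\alpha}:\alpha_j\le\alpha\le2\pi-\alpha_j\}$. This arc joins $z_j$ to $\bar z_j$ across the negative axis.

Thus $\nu$ is nonnegative, invariant under conjugation, and determined by $a$.

**Lemma 5.** *For $z$ in the upper half-plane and off the arcs,*
$$a(z)=e^{-i\mathcal A(z)},\qquad\mathcal A(z)=\int\frac{\eta}{\eta-z}\,d\nu(\eta). \tag{4}$$
*Moreover $\nu(\mathbb C)=Q_*\le Q$.*

*Proof.* Cauchy's formula gives
$$b(z)=\frac1{\pi i}\int_{\mathbb R}\frac{\log|a(\eta)|}{\eta-z}\,d\eta=-i\int\frac\eta{\eta-z}\,d\nu_0. \tag{5}$$
On an arc, $d\eta=i\eta\,d\alpha$, so $B_j(z)=\exp\big(-i\int\frac\eta{\eta-z}d\nu_j\big)$ for $z$ off that arc. This proves (4). It also gives
$$\theta(\xi)=-\operatorname{Im}b(\xi)+\sum_{j\ge1}\int\frac\eta{\eta-\xi}\,d\nu_j\qquad(\xi\ge0), \tag{6}$$
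since the integrals are real, continuous in $\xi$, and vanish at infinity. Letting $z\to0$ along the imaginary axis in (5) gives $b(0)=-i\nu_0(\mathbb R)$. Hence $\nu(\mathbb C)=\theta(0)=Q_*$. ∎

## 4. Cutting the potential

Fix $0<\sigma\le1/8$ and $\kappa>0$. On $\mathbb C\setminus[0,\infty)$ define, with the principal power,
$$w(z)=\frac{(-z)^\sigma}{\kappa^\sigma+(-z)^\sigma}.$$
On $(0,\infty)$, let $w$ be the limit from above. From $1/w=1+\kappa^\sigma(-z)^{-\sigma}$ we see that
$$|\arg w|\le\pi\sigma,\qquad\operatorname{Re}w(z)\approx\min(1,|z|/\kappa)^\sigma, \tag{7}$$
and that $\rho(\xi):=-\operatorname{Im}w(\xi)/\xi$ is positive for $\xi>0$. Cauchy's formula for $w(z)/z$ on a keyhole contour gives
$$\int_0^\infty\frac\eta{\eta-\xi}\,\rho(\xi)\,d\xi=\pi w(\eta)\qquad(\eta\notin[0,\infty)). \tag{8}$$
Letting $\eta\to-\infty$ shows that $\int_0^\infty\rho=\pi$. For $U\in\mathcal P$ define
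$$F(U)=\int_0^\infty\theta(\xi)\rho(\xi)\,d\xi .$$

**Lemma 6.** *We have*
$$F(U)=\pi\int\operatorname{Re}w\,d\nu\approx\int\min(1,|\eta|/\kappa)^\sigma\,d\nu(\eta), \tag{9}$$
$$\int_0^\infty\log|a(\xi)|\,\rho(\xi)\,d\xi\le\tan(\pi\sigma)\,F(U). \tag{10}$$

*Proof.* In the upper half-plane, $b(z)w(z)/z$ is $O(|z|^{\sigma-1})$ at $0$ and $O(|z|^{-3/2})$ at infinity. So its integral over $\mathbb R$ vanishes. Since $w$ is real on the negative axis, the real part of this identity is
$$\int_0^\infty(-\operatorname{Im}b)\,\rho\,d\xi=\pi\int\operatorname{Re}w\,d\nu_0 .$$
Together with (6), (8) and (7), this proves (9).

By (7), $\rho(\xi)\le\tan(\pi\sigma)\operatorname{Re}w(\xi)/\xi$. So the left side of (10) is at most $\tan(\pi\sigma)\,\pi\int_{(0,\infty)}\operatorname{Re}w\,d\nu_0$. Now use (9) and $\nu\ge0$. ∎

**Proposition 7 (cutting inequality).** *For $U\in\mathcal P$ and every compact interval $I$,*
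$$F(1_IU)\le4F(U).$$

*Proof.* Cut $U$ at a point into a left part $U_-$ and a right part $U_+$. Then $T=T_+T_-$. For $\xi>0$, (3) gives
$$a=a_+a_-(1+\beta),\qquad|\beta|=y_+y_-,\qquad y_\pm=(1-|a_\pm|^{-2})^{1/2}<1 .$$
By continuity from $\xi=\infty$, we have $\theta=\theta_++\theta_--\operatorname{Arg}(1+\beta)$, with the principal argument. Since $(1-y_+y_-)^2\ge(1-y_+^2)(1-y_-^2)$,
$$|\theta-\theta_+-\theta_-|\le-\log(1-y_+y_-)\le\log|a_+|+\log|a_-| .$$
Integrate against $\rho$ and apply (10) to $U_\pm$. As $\tan(\pi/8)<1/2$, we get
$$F(U)\ge\tfrac12\big(F(U_+)+F(U_-)\big).$$
Both terms on the right are nonnegative. Cutting twice proves the claim. ∎

**Corollary 8.** *There is an absolute constant $c_0\in(0,1)$ such that, if $U\in\mathcal P$ and $\kappa\ge|m|$, then*
$$\min\big(1,\omega_U(c_0/\kappa)\big)\lesssim F(U)+F(U^\sharp).$$

*Proof.* Let $|I|\le c_0/\kappa$ and $q=\int_I|U|^2$. If $q>1$, shrink $I$ until $q=1$. Put $q_v=\int_I|v|^2$. In this proof, $a$, $b$, $\nu$ and $L$ refer to $1_IU$, and $z=i\kappa$.

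Multiply the first column of $\Phi$ by $\exp\frac i2(kx+\int_{-\infty}^xW)$. The result $\varphi$ starts from $(1,0)^{\mathsf T}$ and solves
$$\varphi_1'=\zeta p\varphi_2,\qquad\varphi_2'=i(k+W)\varphi_2+\zeta\tilde p\varphi_1 .$$
Both $\|\zeta p\|_1$ and $\|\zeta\tilde p\|_1$ are at most $(2c_0q)^{1/2}$, and $\operatorname{Im}k\geq0$. The Volterra series therefore gives $|\varphi_1-1|\le\cosh\sqrt{2c_0q}-1$. Hence
$$a(i\kappa)=e^{-iq_v}\big(1+O(c_0q)\big),\qquad\text{so}\qquad q_v\lesssim|a(i\kappa)-1|+c_0q .$$

On the other hand, $|B_j(i\kappa)|\le1$ and
$$|B_j(i\kappa)-1|=\frac{2\operatorname{Im}z_j}{|i\kappa-\bar z_j|}\le\nu_j(\mathbb C)\min(1,|z_j|/\kappa).$$
By (5), $|b(i\kappa)|\le\int\min(1,|\eta|/\kappa)\,d\nu_0$. If $F(1_IU)\le1$, these bounds and (9) give $|a(i\kappa)-1|\lesssim F(1_IU)$. If $F(1_IU)>1$, then trivially $q_v\le F(1_IU)$.

In both cases Proposition 7 gives $q_v\lesssim F(U)+c_0q$. Add the reflected inequality and absorb the term $c_0q$. ∎

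## 5. A conserved quantity

Let $U\in\mathcal P$, or let $U$ be smooth and periodic. Integrals are over $\mathbb R$ or over one period, respectively. Fix a sufficiently small absolute constant $\delta_0>0$. Call $h\in\mathbb R\setminus\{0\}$ *admissible* if
$$\omega_U(|h|)+|mh|\le\delta_0 .$$
Let $S_h=(1+h\partial_x)^{-1}$. This is convolution with $|h|^{-1}e^{-x/h}1_{\{x/h>0\}}$. Put
$$G=G_U=|h|^{-1}e^{-|\cdot|/(2|h|)}*|U| .$$
Then
$$S_{\pm h}|U|\le G,\qquad\|G\|_q\lesssim\|U\|_q,\qquad|h|\,\|G\|_\infty^2\lesssim\omega_U(|h|). \tag{11}$$
Take $z=i/h$, so that $p=v-ih\mu u$, and consider the Riccati equation
$$r=S_h\bar v-ihS_h\mathcal N(r),\qquad\mathcal N(r)=\mu\bar u-(W+ih\mu^2)r+pr^2 . \tag{12}$$

**Lemma 9.** *There is an absolute constant $C_1$ such that, for admissible $h$, equation (12) has a unique continuous solution with $\|r\|_\infty\le C_1(\delta_0/|h|)^{1/2}$. It satisfies $|r|\le2G$. It is periodic if $U$ is. For $U\in\mathcal P$, it vanishes to the left of the support if $h>0$, and to the right if $h<0$.*

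*Proof.* By (11) we can choose $C_1$ so that $2G$ lies in the stated ball. We have
$$|h|S_h(|U|^2)\lesssim\delta_0,\qquad |h|S_h|U|\lesssim(\delta_0|h|)^{1/2}.$$
So the right side of (12) has Lipschitz constant $O(\delta_0)$ on the ball. At $r=0$ it is bounded by $(1+\delta_0)G$. It is therefore a contraction of the ball.

Since $G(y)\le e^{|x-y|/(2|h|)}G(x)$, we have $|h|S_h(|U|^2G)\lesssim\delta_0G$. By (11), $|h|S_h(|U|G^2)\lesssim\delta_0G$. Thus the closed subset $\{|r|\le2G\}$ is invariant. The periodicity and support conditions also define closed invariant subsets. ∎

Define
$$A(h)=\int(|v|^2-pr)\,dx,\qquad A_0(h)=\int\Big(1-\frac1{1-ih\xi}\Big)|\hat v(\xi)|^2\,d\xi .$$
In particular,
$$\operatorname{Re}A_0(h)=\int\frac{h^2\xi^2}{1+h^2\xi^2}|\hat v|^2\,d\xi .$$
Substituting (12) into the definition of $A$ gives
$$A(h)-A_0(h)=ihJ(h),\qquad J(h)=\int\big((S_{-h}v)\,\mathcal N(r)+\mu ur\big)\,dx . \tag{13}$$
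By Lemma 9 and (11),
$$|A(h)-A_0(h)|\lesssim|mh|Q+|h|\int(|U|^2G^2+G^4)\lesssim Q\big(|mh|+\omega_U(|h|)\big). \tag{14}$$

**Lemma 10.** *If $U\in\mathcal P$ and $h>0$ is admissible, then $a(i/h)=e^{-iA(h)}$, and $A$ is continuous on the set of such $h$. If $U$ is a smooth solution on $\mathbb X$ and $h\neq0$ is admissible at all times, then $A(h)$ is conserved.*

*Proof.* Equation (12) says that $ir'=z\tilde p-(k+W)r+pr^2$. It follows that
$$\Psi=\exp\Big(\int^x\big(-\tfrac i2(k+W)+ipr\big)\Big)\begin{pmatrix}1\\ ir/\zeta\end{pmatrix}$$
solves $\Psi'=L\Psi$. Also $\int(-\frac i2W+ipr)=\frac i2Q-iA$. There are three cases.

- On the line with $h>0$, $\Psi$ is a multiple of the first column of $\Phi$. Hence $e^{iQ/2-iA}=T_{11}$. Moreover $\Phi_{11}$ never vanishes and $r=-i\zeta\Phi_{21}/\Phi_{11}$, which gives continuity in $h$.
- On the line with $h<0$, $\Psi$ is a multiple of the first column of $\Phi T^{-1}$. Hence $e^{iQ/2-iA}=1/T_{22}$.
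- On the circle, $e^{-ik\Lambda/2+iQ/2-iA}$ is an eigenvalue of the monodromy matrix.

Along a solution, $A(h)$ therefore takes values in a fixed countable set. It is continuous in $t$, because the fixed point of a uniform contraction depends continuously on parameters. So it is constant. ∎

## 6. The charge does not concentrate

**Proposition 11.** *Let $U$ be a smooth solution. Let $K>0$ satisfy $K\ge|m|+\Lambda^{-1}$, and put $e_K=\|P_{>K}U_0\|_2^2$. For all $0<\sigma\le1/8$, $0<\ell\le1/K$ and $t\in\mathbb R$,*
$$\min\big(1,\omega_{U(t)}(\ell)\big)\lesssim(1+Q)\big(e_K+Q(K\ell)^\sigma\big)+\sigma\,1_{\{\Lambda<\infty\}} .$$

*Proof.* The left side is at most $\min(1,Q)$. So we may assume that $e_K$ is smaller than a suitable absolute constant and that $K\ell\le c_0$. Put $\kappa=c_0/\ell\ge K$.

On the line, let $V(t)=U(t)$. On the circle, translate so that the interval of length $\ell$ under consideration lies in $[0,\Lambda]$, and let $V(t)=1_{[0,\Lambda]}U(t)\in\mathcal P$. We shall prove
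$$F(V(0))\lesssim(1+Q)\big(e_K+Q(K/\kappa)^\sigma\big), \tag{15}$$
$$F(V(t))\lesssim F(V(0))+\sigma\,1_{\{\Lambda<\infty\}} . \tag{16}$$
The same arguments apply to $V^\sharp$. Corollary 8 then proves the proposition.

In Steps 1–3, all spectral objects refer to $V=V(0)$, whose components we again call $u,v$.

*Step 1: the data.* The function $f=U_0-P_{>K}U_0$ satisfies $\|f\|_\infty^2\lesssim KQ$ and $\|f'\|_2^2\le K^2Q$. Hence $\omega_V(h)$ and $\sup_{0<y\le h}\|V(\cdot+y)-V\|_{L^2(\mathbb R)}^2$ are both $O(e_K+QKh)$. Averaging in $y$ and using Plancherel's theorem on $\mathbb R$ gives
$$\omega_V(h)+\int_{\mathbb R}\min(1,h|\xi|)^2|\hat V|^2\,d\xi\lesssim e_K+QKh\qquad(h>0). \tag{17}$$
Put $\kappa_0=C(1+Q)K$ with $C$ large. Then every $h\in(0,1/\kappa_0]$ is admissible for $V$.

*Step 2: large zeros lie near the negative axis.* Let $z=z_j$ with $|z|\ge\kappa_0$, and take $\zeta$ in the first quadrant. Since $T_{11}=0$, the first column $\Psi$ of $\Phi$ decays exponentially at both ends. The equation gives
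$$(|\Psi_1|^2-|\Psi_2|^2)'=\operatorname{Im}k\,|\Psi|^2+4\operatorname{Im}\zeta\,\operatorname{Re}\Big(i\big(v-\tfrac{\mu}{|z|}u\big)\bar\Psi_1\Psi_2\Big).$$
Integrate, use $\operatorname{Im}k\ge2\operatorname{Re}\zeta\operatorname{Im}\zeta$, and apply Cauchy–Schwarz. This yields
$$\operatorname{Re}\zeta\,\|\Psi\|_2\lesssim\big\||V|\Psi\big\|_2 .$$
On any interval $I$ of length $1/|z|$ we have $\int_I\|L\|\lesssim1$. By Gronwall's inequality, $\sup_I|\Psi|^2\lesssim|z|\int_I|\Psi|^2$. Summing over a partition into such intervals gives $\||V|\Psi\|_2^2\lesssim\delta_0|z|\|\Psi\|_2^2$. Therefore
$$\cos^2(\alpha_j/2)=(\operatorname{Re}\zeta)^2/|z|\lesssim\delta_0 .$$
As $\delta_0$ is small, $\alpha_j\ge7\pi/8$. Thus, in $|\eta|\ge\kappa_0$, the measure $\nu$ is supported where $|\arg(\eta^2)|\le\pi/4$.

*Step 3: proof of (15).* For $R\ge2\kappa_0$ the point $iR$ is off the arcs. The functions $\mathcal A(iR)$ and $A(1/R)$ are continuous in $R$. They agree modulo $2\pi$, by (4) and Lemma 10. Both tend to $0$ as $R\to\infty$, by dominated convergence and (14). So they are equal. By the symmetry of $\nu$,
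$$\operatorname{Re}A(1/R)=\int\operatorname{Re}\frac{\eta^2}{\eta^2+R^2}\,d\nu(\eta).$$
For $|\eta|<\kappa_0$ the integrand is $O(\kappa_0^2/R^2)$. By Step 2, on the rest of the support it is nonnegative, and it is $\gtrsim1$ where $|\eta|>R$. Using (14), (17) and $\nu(\mathbb C)\le Q$, we get
$$\nu(|\eta|>R)\lesssim(1+Q)\big(e_K+Q\min(1,K/R)\big).$$
This also holds for $R<2\kappa_0$, because $\nu(\mathbb C)\le Q$. Now (15) follows from (9) and
$$\int\min(1,|\eta|/\kappa)^\sigma d\nu=\sigma\kappa^{-\sigma}\int_0^\kappa R^{\sigma-1}\nu(|\eta|>R)\,dR .$$

*Step 4: proof of (16).* On the line, $a$ is conserved, and hence so is $F$.

On the circle, fix $\xi>0$, and let $a_t,\theta_t$ be the values at $\xi$ for $V(t)$. They are continuous in $t$, by the uniformity in Lemma 4. The monodromy matrix is $e^{-ik\Lambda\sigma_3/2}T$. Half its trace is the conserved number
$$g=|a_t|\cos\vartheta_t,\qquad\vartheta_t=\theta_t+k\Lambda/2-Q/2 .$$
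We claim that there is a constant $\vartheta_*$ such that, for all $t$,
$$|\vartheta_t-\vartheta_*|\le\arccos(1/|a_t|).$$
If $g=0$, then $\vartheta_t$ is constant. Otherwise, after subtracting a fixed multiple of $\pi$, we may assume $|\vartheta_t|<\pi/2$ and $g>0$. If $g\ge1$, take $\vartheta_*=0$. If $g<1$, then $\vartheta_t$ never vanishes, because $|a_t|\ge1$. By symmetry assume it is positive, and take $\vartheta_*=\arccos g\le\vartheta_t$. Then
$$g/|a_t|=\cos\vartheta_t\le g\cos(\vartheta_t-\vartheta_*),$$
which proves the claim.

Since $\cos y\le e^{-y^2/2}$ on $[0,\pi/2]$, the claim gives
$$|\theta_t-\theta_0|\le(2\log|a_t|)^{1/2}+(2\log|a_0|)^{1/2}.$$
Integrate against $\rho$, and use Cauchy–Schwarz, $\int\rho=\pi$ and (10):
$$|F(V(t))-F(V(0))|\lesssim\big(\sigma F(V(t))\big)^{1/2}+\big(\sigma F(V(0))\big)^{1/2}.$$
This implies (16). ∎

**Proof of Theorem 2.** Put $\omega^*(h)=\sup_t\omega_{U(t)}(h)$, and let $K$ be as in Proposition 11. Suppose that $0<h\le1/K$ and $\omega^*(h)+|m|h\le\delta_0$. Apply Lemma 10 and (14) to $U$ and $U^\sharp$ to obtain
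$$\sup_t\|P_{>1/h}U(t)\|_2^2\lesssim e_K+QKh+Q\,\omega^*(h). \tag{18}$$

For (a), choose $\sigma$ small, then $K$ so large that $e_K$ is uniformly small on $\mathcal S$, and then $h$ small. By Proposition 11, $\omega^*(h)$ and the right side of (18) are then as small as we wish. The choices depend only on upper bounds for $Q$ and $e_K$. So the conclusion passes from smooth approximations to all data in $\mathcal S$.

For (b), put $Y=e_K+Q(K/R)^{1/8}$ and let $c$ be a small absolute constant. If $K/R\ge c$ or $(1+Q)Y\ge c$, the claim holds because its left side is at most $2Q$. Otherwise, Proposition 11 with $\sigma=1/8$ gives $\omega^*(1/R)\lesssim(1+Q)Y$. So $h=1/R$ is admissible at all times, and (18) finishes the proof. ∎

## 7. Proof of Theorem 1

Let $U\ne0$ be a smooth solution. Let $\delta=\delta(s)\le\delta_0$ be a small constant, to be fixed in §7.1. Put
$$K_0=|m|+\Lambda^{-1}+\big(\|U_0\|_{\dot H^s}/\|U_0\|_2\big)^{1/s},$$
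so that $e_K\le Q(K_0/K)^{2s}$. In Proposition 11, choose $\sigma$ to be a small multiple of $\delta$, then $K=C(1+Q)^CK_0$, and then $\ell^{-1}=C'(1+Q)^{C'}K$. For large enough $C$ and $C'$, we get $\omega^*(\ell)+|m|\ell\le\delta$ and $\ell K_0\le1$.

Rescale so that $\ell=1$. Then
$$\omega^*(1)+|m|\le\delta,\qquad\Lambda\ge1,\qquad\|U_0\|_{H^s}^2\lesssim Q .$$
By Lemma 10, $A(h)$ is conserved for $0<|h|\le1$. The Sobolev inequalities used below are uniform in $\Lambda\ge1$. For $0<\tau\le s$, consider the statement
$$\sup_t\|U(t)\|_{H^\tau}^2\lesssim Q(1+Q)^C. \tag{$*_\tau$}$$
After undoing the scaling, $(*_s)$ gives Theorem 1. We reach it in finitely many steps.

### 7.1. The case $\tau=\min(s,1/3)$

Let $0<h\le1$, $f=S_hU$ and $g=U-f$. By Minkowski's inequality, $\omega_f(1)+\omega_g(1)\lesssim\delta$. From $G\le G_f+G_g$ and (11),
$$h\int(|U|^2G^2+G^4)\lesssim h\|f\|_4^4+\delta\|g\|_2^2 .$$
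Partition $\mathbb X$ into intervals $I$ with lengths in $[\frac12,1]$. On each of them, Sobolev embedding and interpolation give
$$\|f\|_{L^4(I)}^4\lesssim\|f\|_{L^2(I)}^2\|f\|_{H^{1/2}(I)}^2.$$
Summing, with the double-integral form of the $H^{1/2}$ norm, gives $\|f\|_4^4\lesssim\delta\|f\|_{H^{1/2}}^2$. Since $\hat f=(1+ih\xi)^{-1}\hat U$, the first inequality in (14) yields
$$|A(h)-A_0(h)|\lesssim\delta\int\min(1,h\langle\xi\rangle)|\hat U|^2\,d\xi .$$
Integrate the conservation law for $\operatorname{Re}A(h)$ against $h^{-1-2\tau}dh$ over $(0,1)$. Add the same identity for $U^\sharp$ and the conservation of charge. As $0<\tau<1/2$, we get
$$\|U(t)\|_{H^\tau}^2\le C_\tau\|U_0\|_{H^\tau}^2+C_\tau\delta\|U(t)\|_{H^\tau}^2 ,$$
with $C_\tau$ independent of $\delta$. Choosing $\delta\le1/(2C_\tau)$ proves $(*_\tau)$.

### 7.2. A remainder estimate

Fix an integer $N\ge s+1$. Set $A(0)=A_0(0)=0$, and define the central difference
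$$\Delta\phi(h)=\sum_{j=-N}^N(-1)^j\binom{2N}{N+j}\phi(jh).$$
It annihilates polynomials of degree less than $2N$, and
$$|\Delta\phi(h)|\lesssim h^{2N}\sup_{|y|\le Nh}|\phi^{(2N)}(y)|.$$
We have
$$-\Delta A_0(h)=\int\frac{(2N)!\,(h\xi)^{2N}}{\prod_{j=1}^N(1+j^2h^2\xi^2)}|\hat v|^2\,d\xi\approx\int\min(1,h|\xi|)^{2N}|\hat v|^2\,d\xi . \tag{19}$$
To see the equality, put the symbol over the common denominator. The numerator has degree at most $2N$ in $h\xi$ and vanishes to order $2N$ at $0$. The symbol tends to $\binom{2N}N$ at infinity, which fixes the constant.

**Lemma 12.** *Let $(\tau,\gamma)=(\frac13,\frac43)$, or let $\frac12<\tau\le s$ and $\gamma=2\tau+1$. If $\|U\|_{H^\tau}\le X$, then*
$$|\Delta(A-A_0)(h)|\lesssim h^\gamma X^2(1+X)^C\qquad\text{for }0<h\le h_1:=c(1+X)^{-2},$$
*where $c\le1/N$ and $C$ depend only on $s$ and $\tau$.*

*Proof for $\tau=1/3$.* By Sobolev embedding and Lemma 9, the functions $U$, $r$ and $S_{-h}v$ are $O(X)$ in $L^2\cap L^6$ for $0<|h|\le1$. So $\|\mathcal N(r)\|_2\lesssim X+X^3$, and (12) gives
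$$\|r-\bar v\|_2+\|S_{-h}v-v\|_2\lesssim|h|^{1/3}(X+X^3).$$
Define $J(0)$ by putting $h=0$, $S_0=1$ and $r=\bar v$ in (13). By Hölder's inequality,
$$|J(h)-J(0)|\lesssim|h|^{1/3}X^2(1+X)^4.$$
Since $\Delta$ annihilates $ihJ(0)$, the claim follows.

*Proof for $\tau>1/2$.* Now $\|\hat U\|_{L^1}\lesssim X$. Put $\varepsilon=-ih$. We solve (12) by the series $r=\sum_{n\ge0}\varepsilon^nr_n$, where $r_{-1}=0$, $r_0=S_h\bar v$ and
$$r_n=S_h\Big(\mu\bar u\,1_{\{n=1\}}-Wr_{n-1}+\mu^2r_{n-2}+v\!\!\sum_{j+l=n-1}\!\!r_jr_l+\mu u\!\!\sum_{j+l=n-2}\!\!r_jr_l\Big).$$
By induction, $r_n$ is a sum of terms with coefficients of modulus at most $1$. Each term is built from between $1$ and $2n+1$ factors $u,v,\bar u,\bar v$, using products and at most $2n+1$ applications of $S_h$. The number of terms is bounded by the $n$th Taylor coefficient of the solution $y(\varepsilon)$ of
$$y=1+\varepsilon\big(1+(2+\varepsilon)y+(1+\varepsilon)y^2\big).$$
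This solution is analytic near $0$, so there are at most $C^n$ terms.

Consequently $\|r_n\|_\infty\le C^{n+1}X(1+X)^{2n}$. For $|h|\le Nh_1$ and small $c$, the series converges uniformly to a solution of (12) of size $O(X)$. This solution lies in the ball of Lemma 9, so it equals $r$. Thus
$$A-A_0=-\sum_{n\ge1}\varepsilon^n\int(vr_n+\mu ur_{n-1})\,dx .$$
The $n$th summand is a combination, with $h$-independent coefficients of total size at most $C^n$, of expressions
$$\int_{\xi_1+\dots+\xi_d=0}\Pi(h)\prod_{j=1}^d\hat f_j(\xi_j),\qquad\Pi(h)=h^n\prod_l(1+ih\eta_l)^{-1}.$$
Here $2\le d\le2n+2$ and $f_j\in\{u,v,\bar u,\bar v\}$. There are at most $2n+1$ numbers $\eta_l$, each a sum of some of the $\xi_j$.

Put $\Xi=1+\sum|\xi_j|$. We always have $|\Delta\Pi(h)|\le C^nh^n$. If $h\Xi\le1$, Leibniz's rule gives the better bound
$$|\Delta\Pi(h)|\le C^nh^{2N}\sum_{j=0}^{\min(n,2N)}h^{n-j}\Xi^{2N-j}\le C^nh^n(h\Xi)^{(2N-n)_+}.$$
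Since $\gamma\le2N$ and $\gamma-n\le2\tau$, in both cases
$$|\Delta\Pi(h)|\le C^nh^n(h\Xi)^{(\gamma-n)_+}\le C^nh^{\max(n,\gamma)}\,\Xi^{2\tau}.$$
On the hyperplane, the largest $|\xi_j|$ is at most $d-1$ times the second largest. Hence
$$\Xi^{2\tau}\le(2d)^{2\tau}\sum_{j\ne l}\langle\xi_j\rangle^\tau\langle\xi_l\rangle^\tau.$$
Apply Young's inequality with the two weighted factors in $L^2$ and the others in $L^1$. This gives
$$|\Delta(A-A_0)(h)|\le\sum_{n\ge1}C^nh^{\max(n,\gamma)}X^2(1+X)^{2n}\lesssim h^\gamma X^2(1+X)^{2\gamma}$$
for $h\le h_1$, if $c$ is small enough. ∎

### 7.3. The induction

Suppose that $(*_\tau)$ holds, with $(\tau,\gamma)$ as in Lemma 12. Let $0<\tau'\le s$ with $2\tau'<\gamma$, and put $X=\sup_t\|U(t)\|_{H^\tau}$. The quantity $\Delta A(h)$ is conserved for $0<h\le h_1$. By (19), Lemma 12 and reflection,
$$\int\min(1,h|\xi|)^{2N}|\hat U(t)|^2d\xi\lesssim\int\min(1,h|\xi|)^{2N}|\hat U_0|^2d\xi+h^\gamma X^2(1+X)^C .$$
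Integrate against $h^{-1-2\tau'}dh$ over $(0,h_1)$, and bound the frequencies $|\xi|\le1/h_1$ by the charge. Since $\tau'<N$,
$$\|U(t)\|_{H^{\tau'}}^2\lesssim h_1^{-2\tau'}Q+\|U_0\|_{H^{\tau'}}^2+X^2(1+X)^C\lesssim Q(1+Q)^{C'} .$$
This is $(*_{\tau'})$.

If $s\le1/3$, §7.1 already gives $(*_s)$. Otherwise we pass from $\tau=1/3$ to $\min(s,3/5)$, and then repeatedly from $\tau>1/2$ to $\min(s,\tau+1/4)$. After finitely many steps we reach $(*_s)$. Theorem 1 is proved. ∎

## References

1. T. Candy, *Global existence for an $L^2$ critical nonlinear Dirac equation in one dimension*, Adv. Differential Equations 16 (2011); arXiv:1110.6306.
2. V. Delgado, *Global solutions of the Cauchy problem for the (classical) coupled Maxwell–Dirac and other nonlinear Dirac equations in one space dimension*, Proc. Amer. Math. Soc. 69 (1978).
3. S. Selberg, A. Tesfahun, *Low regularity well-posedness for some nonlinear Dirac equations in one space dimension*, Differential Integral Equations 23 (2010).
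4. S. Selberg, A. Tesfahun, *Ill-posedness of the Thirring model below the critical regularity*, arXiv:1906.02251.
5. D. E. Pelinovsky, Y. Shimabukuro, *Orbital stability of Dirac solitons*, Lett. Math. Phys. 104 (2014); arXiv:1304.1748.
6. A. Contreras, D. E. Pelinovsky, Y. Shimabukuro, *$L^2$ orbital stability of Dirac solitons in the massive Thirring model*, Comm. Partial Differential Equations 41 (2016).
7. T. Candy, H. Lindblad, *Long range scattering for the cubic Dirac equation on $\mathbb R^{1+1}$*, Differential Integral Equations 31 (2018).
8. C. He, J. Liu, C. Qu, *Massive Thirring model: inverse scattering and soliton resolution*, arXiv:2307.15323.
9. E. A. Kuznetsov, A. V. Mikhailov, *On the complete integrability of the two-dimensional classical Thirring model*, Theor. Math. Phys. 30 (1977).
10. H. Bahouri, G. Perelman, *Global well-posedness for the derivative nonlinear Schrödinger equation*, Invent. Math. 229 (2022).
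11. H. Bahouri, G. Perelman, *Global well-posedness for the derivative nonlinear Schrödinger equation on the circle*, arXiv:2609.10005.
12. B. Harrop-Griffiths, R. Killip, M. Vişan, *Large-data equicontinuity for the derivative NLS*, arXiv:2106.13333.
13. R. Killip, M. Ntekoume, M. Vişan, *On the well-posedness problem for the derivative nonlinear Schrödinger equation*, arXiv:2101.12274.
14. H. Bahouri, T. M. Leslie, G. Perelman, *$H^s$ bounds for the derivative nonlinear Schrödinger equation*, arXiv preprint (2021).
15. R. Killip, M. Vişan, X. Zhang, *Low regularity conservation laws for integrable PDE*, Geom. Funct. Anal. 28 (2018).
16. H. Koch, D. Tataru, *Conserved energies for the cubic nonlinear Schrödinger equation in one dimension*, Duke Math. J. 167 (2018).
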